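\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Dominance Between Public Information Generators:\\ A Characterization and the Limits of Loop Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize when one partially informed oracle dominates another as a source of public information, in every finite information structure. Lagziel, Lehrer and Wang gave separate necessary and sufficient conditions in terms of covers of information loops. They left open whether order-preserving covers are necessary, and whether they suffice when loops overlap. Both answers are negative. Dominance is instead equivalent to local refinement together with the solvability of an explicit family of linear systems, and it is decidable in polynomial space. It is $\Pi_2^p$-hard even with a single loop. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, neither dominance nor its failure can be characterized by the existence of a short, efficiently checkable combinatorial object.
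\end{abstract}

\section{Introduction}

An intermediary who speaks in public can base its statements only on what it knows. When its audience is privately informed, one intermediary may be able to reproduce every effect of another without knowing everything that the other knows. The question is how to recognize this from the information of the parties.

\citet{LLW}, henceforth LLW, formalize the question as follows. An \emph{oracle} has a partition of a finite state space and may run any public experiment that is measurable with respect to it. Oracle~1 \emph{dominates} Oracle~2 if it can answer each experiment of Oracle~2 with one that sustains all of its equilibrium outcomes, whatever the game.

LLW identify two requirements. The partition $F_1$ of Oracle~1 must refine the partition $F_2$ of Oracle~2 inside each \emph{common knowledge component} (CKC) of the players. In addition, the atoms of $F_1$ may join CKCs into \emph{information loops}, and each irreducible loop must be \emph{covered}, that is, decomposed into loops of $F_2$. Their Theorem~2 states that these requirements are necessary, and that a cover must preserve the cyclic order of its loop \emph{if it is the only cover}. It also states that local refinement and order-preserving covers are sufficient \emph{if the loops are separated}. Removing the two italicized hypotheses would give a full characterization, and these are the two open questions in their Remark~1.

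We characterize dominance with no hypothesis on the loops, and we show that neither hypothesis can simply be dropped from their theorem.

The characterization is Theorem~\ref{thm:char}. A message of Oracle~1 stands, in each CKC, for some signal of Oracle~2. Call this assignment of signals to CKCs \emph{balanced} if, on each irreducible loop, the part assigned to any one signal is covered by itself. Given local refinement, dominance holds exactly when balanced assignments can be weighted so that every signal has the correct probability in every CKC. Moreover, only experiments with $|F_2|$ signals need to be tested. Theorem~\ref{thm:comb} then gives a combinatorial necessary condition that does not assume uniqueness, and a sufficient one that does not assume separation.

Theorem~\ref{thm:hard} answers the two open questions. Dominance can hold on a single loop that has no order-preserving cover. It can also fail when local refinement holds and every irreducible loop has such a cover. These are not isolated exceptions: deciding dominance is $\Pi_2^p$-hard in the first class of structures and NP-hard in the second.

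Covers do give the exact answer in two benchmarks. When $F_2$ has two atoms, local refinement and the existence of covers characterize dominance. When loops are separated, local refinement and order-preserving covers characterize the ability to mimic by a rule that is polynomial in the probabilities chosen by Oracle~2.

\subsection{Relation to literature}

The comparison of oracles descends from \citet{Blackwell} and uses the common-knowledge partition of \citet{Aumann}. The model, the reduction to posterior mimicry, and the notions of loop, balance and cover are due to LLW; see also \citet{LLW2}. LLW characterize mutual dominance in general, and one-sided dominance when there are no loops or only two CKCs. Our use of generic experiments extends their irrationality argument for the necessity of covers. Our sufficient condition isolates what is needed for their product construction.

\citet{LL} characterize the joint posteriors that a single public signal can induce, through cycle conditions related to those of \citet{RN}. Here whole distributions of posteriors must be matched, and the difficulty is to make the probabilities of individually feasible signals add up.

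Several of our tools are standard. The bound on the number of signals is the extreme-point argument familiar from Bayesian persuasion \citep{KG}. Passing from probabilities to their orders of magnitude is the usual tropical limit. The routing network in the proof of Theorem~\ref{thm:hard} adapts the disjoint-paths reduction of \citet{EIS}, and it is made Eulerian with an extra commodity, as in \citet{Vygen}.

\subsection{The structure of the paper}

Section~\ref{sec:example} gives an example. Sections~\ref{sec:model} and~\ref{sec:loops} set up the model and the loops. Section~\ref{sec:dom} characterizes dominance, and Section~\ref{sec:covers} answers the two open questions. Section~\ref{sec:bench} treats the benchmarks, and Section~\ref{sec:concl} lists what remains open. The proofs are in Appendix~\ref{app}.

\section{A triangle with detours: motivating example}\label{sec:example}

Take three CKCs $\{\omega_i,\bar\omega_i\}$, and let Oracle~1 pool $\bar\omega_i$ with $\omega_{i+1}$, with indices modulo three. Oracle~2 observes a label in $\{0,1,2\}$. The three pairs of states carry the labels
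\[
(0,1),\qquad(2,0),\qquad(1,2).
\]
Read as arcs, these form one closed walk, which takes the pairs in the order $1,3,2$. The only cover is out of order, so by LLW's theorem Oracle~1 does not dominate.

Now split the atom $\{\bar\omega_3,\omega_1\}$ and reconnect its halves through new CKCs. A \emph{diamond with center $a$} joins two atoms of Oracle~1 by two parallel paths. Each path consists of two new two-state CKCs linked by a new atom. One path reads $(a,b)(b,a)$ and the other reads $(a,c)(c,a)$, where $\{a,b,c\}=\{0,1,2\}$. Insert three diamonds in series, with centers $0,2,0$. There are now fifteen CKCs.

Every irreducible loop has acquired an order-preserving cover. This is clear for a loop around one diamond. Any other loop contains the ordered walks $0\to1\to2$ and $2\to0$, which close up if they can exchange their endpoints. A diamond path with labels $0$ and $2$ performs this exchange, and the unused paths cover themselves. The only loop with no such path continues with
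\[
(0,1)(1,0)\,(2,1)(1,2)\,(0,1)(1,0).
\]
The first and fourth of these arcs lead from $0$ to $2$, the third and sixth lead from $2$ to $0$, and the other two form a closed walk.

Oracle~1 has nevertheless gained nothing. The likelihood ratio of a mimicking message across a diamond can be computed along either path. One computation involves the signal probabilities at $a$ and $b$, and the other those at $a$ and $c$. For a generic experiment the two agree only if both equal one. The halves of the split atom must therefore be treated alike, and dominance still fails (see Lemma~\ref{lem:diamond}).

\section{The model and posterior mimicry}\label{sec:model}

The state space $\Omega$ is finite and has a full-support common prior. Each of at least two players has a partition of $\Omega$. The finest common coarsening of these partitions is $\CC$, and its elements are the CKCs. We write $C(\omega)$ for the CKC containing $\omega$. Any partition can arise as $\CC$, for instance by giving it to all players.

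Oracle~$j$ has a partition $F_j$. Its experiments are the $F_j$-measurable maps from states to distributions on a finite set of public signals. Oracle~1 \emph{dominates} Oracle~2 if for each experiment $\tau_2$ of Oracle~2 it has an experiment $\tau_1$ with the following property: in every finite game with state-dependent payoffs, each Nash equilibrium distribution of states and actions under $\tau_2$ is also one under $\tau_1$.

Say that $\tau_1$ \emph{mimics} $\tau_2$ if, conditional on each CKC $C$, the two experiments induce the same distribution of posteriors on $C$. We use games only through the following result.

\begin{proposition}[LLW, Proposition 1]\label{prop:LLW}
Dominance holds if and only if every experiment of Oracle~2 is mimicked by some experiment of Oracle~1.
\end{proposition}

From now on \emph{atom} means an element of $F_1$, and the elements of $F_2$ are called \emph{labels}. Let $B$ be the set of labels, let $b(\omega)$ be the label of $\omega$, and put $k=|B|$. We assume $k\ge2$, since otherwise dominance is trivial. An experiment of Oracle~2 is a stochastic matrix $p=(p_b(s))_{b\in B,s\in S}$, and it is \emph{positive} if all its entries are. \emph{Local refinement} means that states in the same CKC and the same atom have the same label.

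The \emph{incidence graph} $\Gamma$ is the bipartite multigraph on the CKCs and the atoms in which each state $\omega$ is an edge between $C(\omega)$ and $F_1(\omega)$. No constraint links its connected components, so dominance holds if and only if it holds on each of them. We therefore take $\Gamma$ to be connected.

\section{Information loops}\label{sec:loops}

\subsection{Loops and covers}

A \emph{loop} is a cyclic sequence $(\omega_1,\bar\omega_1,\dots,\omega_m,\bar\omega_m)$ of distinct states, with $m\ge2$, in which $\omega_i$ and $\bar\omega_i$ share a CKC, $\bar\omega_i$ and $\omega_{i+1}$ share an atom, and consecutive CKCs differ. It is \emph{irreducible} if no proper subset of its states forms a loop. The irreducible loops are the simple cycles of $\Gamma$ of length at least four, together with the loops of two pairs that lie in one atom.\footnote{A loop that meets a CKC twice splits there into shorter loops. If its CKCs are distinct, $m\ge3$, and two of its links lie in one atom, then splitting at that atom leaves a shorter loop.} Under local refinement the latter satisfy all the conditions below trivially, and we disregard them. Loops are \emph{separated} if, after parallel edges are merged, the simple cycles of $\Gamma$ are vertex-disjoint.

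The \emph{word} of an irreducible loop is the sequence $e_1\cdots e_m$ of arcs on $B$ given by
\[
e_i=(a_i,b_i)=(b(\omega_i),b(\bar\omega_i)).
\]
Arcs in different positions are regarded as distinct. A set of arcs is \emph{balanced} if it enters each label as often as it leaves it. A walk is \emph{ordered} if it uses arcs in increasing order of position.

In this language, a \emph{cover} in the sense of LLW is a partition of the arcs into closed walks, where a single arc $(a,a)$ counts as a closed walk. It is \emph{order-preserving} if each of its walks is ordered when started at its first arc. By Euler's argument, a cover exists exactly when the word is balanced.

\subsection{Balanced assignments}

\begin{definition}
An assignment $t:\CC\to S$ is \emph{balanced} if, for every irreducible loop and every $s\in S$, the arcs whose CKCs are assigned $s$ form a balanced set.
\end{definition}

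Assume local refinement and fix a reference CKC $C_0$. If $t$ is balanced and $p$ is positive, there are unique numbers $r_t(C,p)>0$ with $r_t(C_0,p)=1$ such that
\begin{equation}\label{eq:monomial}
\omega\longmapsto r_t(C(\omega),p)\,p_{b(\omega)}\bigl(t(C(\omega))\bigr)
\quad\text{is $F_1$-measurable.}
\end{equation}
Indeed, \eqref{eq:monomial} determines $r_t$ along any path of $\Gamma$ from $C_0$. It is consistent around cycles of length two by local refinement, and around longer cycles by balance. Each $r_t(C,p)$ is thus a monomial in the entries of $p$, with integer exponents that are read off a path from $C_0$ to $C$. Changing $C_0$ only rescales $r_t(\cdot,p)$.

\section{One-sided dominance}\label{sec:dom}

Each balanced assignment describes, up to scale, a message that Oracle~1 is able to send. The first theorem says that these messages are all that it needs.

\begin{theorem}\label{thm:char}
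The following statements are equivalent.
\begin{enumerate}[(a)]
\item Oracle~1 dominates Oracle~2.
\item Local refinement holds, and for every positive experiment $p$ with $k$ signals there are numbers $c_t\ge0$, indexed by the balanced assignments, such that
\begin{equation}\label{eq:system}
\sum_{t:\,t(C)=s}c_t\,r_t(C,p)=1
\qquad\text{for all }C\in\CC,\ s\in S.
\end{equation}
\item Local refinement holds, and for every positive experiment $p$ with $k$ signals and every $f:\CC\times S\to\mathbb R$ with $\sum_{C,s}f(C,s)<0$, some balanced assignment $t$ satisfies $\sum_C r_t(C,p)f(C,t(C))<0$.
\end{enumerate}
Under these conditions, \eqref{eq:system} is solvable for every positive experiment with at least two signals. Dominance is decidable in polynomial space.
\end{theorem}

A solution of \eqref{eq:system} gives the mimicking experiment explicitly: in state $\omega$, Oracle~1 announces $t$ with probability $c_t$ times the expression in \eqref{eq:monomial}.

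We next give combinatorial conditions on the two sides of this criterion. The sufficient one asks for a single cover of the whole structure, in place of one cover for each loop.

\begin{definition}
A \emph{global cover} is a finite family of maps $g_j:F_1\to B$ such that on each CKC one of the functions $\omega\mapsto g_j(F_1(\omega))$ equals $b(\omega)$ and all the others are constant.
\end{definition}

\begin{theorem}\label{thm:comb}
\leavevmode
\begin{enumerate}[(a)]
\item \emph{Necessity.} Under dominance, local refinement holds, every irreducible loop is covered, and each arc of such a loop lies on an ordered closed walk in its word.
\item \emph{Sufficiency.} If there is a global cover, then Oracle~1 dominates Oracle~2.
\end{enumerate}
\end{theorem}

Part (a) contains the necessity part of LLW's theorem. An ordered closed walk in a balanced word extends to a cover, so a unique cover consists of such walks. Part (b) contains their sufficiency part. Under their hypotheses, the experiment constructed in their proof is a product of rows of $p$, and the labels of these rows form a global cover.

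\section{Order-preserving covers and dominance}\label{sec:covers}

In the next theorem, the input to the decision problem is the triple of partitions $(\CC,F_1,F_2)$.

\begin{theorem}\label{thm:hard}
\leavevmode
\begin{enumerate}[(a)]
\item \emph{Order preservation is not necessary.} There are structures in which $\Gamma$ is a single cycle, its loop has no order-preserving cover, and Oracle~1 dominates Oracle~2. Deciding dominance is $\Pi_2^p$-hard among single cycles with no order-preserving cover.
\item \emph{Order preservation is not sufficient.} There are structures with three labels in which local refinement holds, every irreducible loop has an order-preserving cover, and Oracle~1 does not dominate Oracle~2. Deciding dominance is $\mathrm{NP}$-hard among three-label structures with local refinement and such covers.
\end{enumerate}
\end{theorem}

Part (b) develops the example of Section~\ref{sec:example}. Part (a) rests on a different way of mimicking. Oracle~1 can handle an out-of-order closed walk by assigning one signal to all its arcs, provided that the messages which do so are sufficiently unlikely there. How unlikely they must be depends on how different the signal distributions at the labels of the walk are. Those same differences, met along a suitable path, let Oracle~1 make a group of messages that unlikely.

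We therefore use two sets of labels, and place the out-of-order walk of each behind a path through the other. Whatever experiment Oracle~2 chooses, one of the two walks can be handled, and the resulting distortions can be canceled exactly on a second copy. Oracle~2 can, however, dictate which of the two is available. This choice plays the role of a universally quantified variable.

By part (a), dominance is both NP-hard and coNP-hard. Unless $\mathrm{NP}=\mathrm{coNP}$, it is therefore not equivalent to the existence of any kind of cover that has polynomial size and can be checked in polynomial time. Nor is it equivalent to the absence of obstructions of that kind.

\section{Benchmark cases}\label{sec:bench}

Three labels are the fewest for which Theorem~\ref{thm:hard}(b) can hold.

\begin{corollary}[Two labels]\label{cor:two}
If $k=2$, then dominance holds if and only if local refinement holds and every irreducible loop is covered. This can be checked in polynomial time.
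\end{corollary}

The experiment constructed for Theorem~\ref{thm:hard}(a) depends on comparisons between the probabilities chosen by Oracle~2, whereas the product experiments of LLW do not. Say that dominance is \emph{polynomial} if, for each finite $S$, Oracle~1 can mimic all experiments $p$ on $S$ with a fixed finite set of messages whose probabilities are polynomials in $p$.

\begin{proposition}[Polynomial mimicry]\label{prop:poly}
If dominance is polynomial, then local refinement holds and every irreducible loop has an order-preserving cover. When loops are separated, the converse holds as well.
\end{proposition}

\section{Conclusion}\label{sec:concl}

Given local refinement, dominance is determined by whether the messages allowed by the loops can be weighted to give the correct probabilities. Order-preserving covers provide such weights when loops are separated. They need not fit together when loops overlap, and weights can exist without them even on one loop.

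\heading{Open issues.} Our criterion quantifies over a real $k\times k$ matrix, so it is algebraic rather than combinatorial. We place dominance between $\Pi_2^p$ and PSPACE but do not determine its exact complexity. The loops in Theorem~\ref{thm:hard}(a) are large, and we do not know the least number of labels for which dominance is possible without an order-preserving cover.

\begin{thebibliography}{99}\small

\bibitem[Aumann(1976)]{Aumann}
Aumann, R.~J. (1976). Agreeing to disagree. \emph{Annals of Statistics} 4, 1236--1239.

\bibitem[Blackwell(1951)]{Blackwell}
Blackwell, D. (1951). Comparison of experiments. In \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 93--102.

\bibitem[Even et~al.(1976)]{EIS}
Even, S., A.~Itai, and A.~Shamir (1976). On the complexity of timetable and multicommodity flow problems. \emph{SIAM Journal on Computing} 5, 691--703.

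\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E. and M.~Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem[Lagziel and Lehrer(2025)]{LL}
Lagziel, D. and E.~Lehrer (2025). The structure of joint posterior beliefs. arXiv:2510.20986.

\bibitem[Lagziel et~al.(2025a)]{LLW}
Lagziel, D., E.~Lehrer, and T.~Wang (2025a). Public information generators: Common knowledge and information loops. arXiv:2505.15955.

\bibitem[Lagziel et~al.(2025b)]{LLW2}
Lagziel, D., E.~Lehrer, and T.~Wang (2025b). Comparison of oracles: Part II. arXiv:2511.04449.

\bibitem[Renegar(1992)]{Renegar}
Renegar, J. (1992). On the computational complexity and geometry of the first-order theory of the reals, Parts I--III. \emph{Journal of Symbolic Computation} 13, 255--352.

\bibitem[Rodrigues-Neto(2009)]{RN}
Rodrigues-Neto, J.~A. (2009). From posteriors to priors via cycles. \emph{Journal of Economic Theory} 144, 876--883.

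\bibitem[Schaefer(1978)]{Schaefer}
Schaefer, T.~J. (1978). The complexity of satisfiability problems. In \emph{Proceedings of the Tenth ACM Symposium on Theory of Computing}, 216--226.

\bibitem[Stockmeyer(1976)]{Stockmeyer}
Stockmeyer, L.~J. (1976). The polynomial-time hierarchy. \emph{Theoretical Computer Science} 3, 1--22.

\bibitem[Vygen(1995)]{Vygen}
Vygen, J. (1995). NP-completeness of some edge-disjoint paths problems. \emph{Discrete Applied Mathematics} 61, 83--90.

\end{thebibliography}

\appendix

\section{Proofs and supplementary results}\label{app}

We first prove the characterization and its combinatorial consequences. We then prove the two parts of Theorem~\ref{thm:hard}, and finally the benchmarks.

\subsection{Proof of Theorem~\ref{thm:char}}

\begin{lemma}[Normal form]\label{lem:normal}
An experiment $p$ on $S$ can be mimicked if and only if there are numbers $x(t,C)\ge0$, for $t\in S^{\CC}$ and $C\in\CC$, such that
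\begin{enumerate}[(i)]
\item $\sum_{t:\,t(C)=s}x(t,C)=1$ for all $C$ and $s$;
\item for every $t$, the function $\omega\mapsto x(t,C(\omega))\,p_{b(\omega)}(t(C(\omega)))$ is $F_1$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$, announce $t$ with the probability in (ii). By (i), this is an experiment under which $t(C)$ has law $p_{b(\omega)}$ at each $\omega\in C$. The message $t$ induces the same posterior on $C$ as the signal $t(C)$. Hence $p$ is mimicked.

Conversely, let $\tau$ mimic $p$. If a message $\sigma$ has positive probability given $C$, let $\kappa_C(\cdot\mid\sigma)$ be the law of the signal of $p$, conditional on $C$ and on inducing the same posterior on $C$ as $\sigma$. Otherwise choose $\kappa_C(\cdot\mid\sigma)$ arbitrarily. The experiment
\[
\tau'(t\mid\omega)=\sum_\sigma\tau(\sigma\mid\omega)\prod_{C}\kappa_C(t(C)\mid\sigma)
\]
is $F_1$-measurable. By Bayes' rule, each summand is, on $C$, a nonnegative multiple of $p_{b(\cdot)}(t(C))$. So $\tau'$ has the form in (ii). Since $\tau$ mimics $p$, the coordinate $t(C)$ has the same law given $C$ as the signal of $p$. This yields (i) when $s$ has positive probability given $C$. For any other $s$, the numbers $x(t,C)$ with $t(C)=s$ are unrestricted, and we choose them to sum to one.
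\end{proof}

\begin{lemma}[Finitely many signals]\label{lem:finite}
If every positive experiment with $k$ signals can be mimicked, then dominance holds.
\end{lemma}

\begin{proof}
The numbers in Lemma~\ref{lem:normal} lie in $[0,1]$, so the experiments on a fixed $S$ that can be mimicked form a closed set. Hence all experiments with at most $k$ signals can be mimicked.

Let $p$ be arbitrary, and discard the signals that are never sent. The polytope
\[
\Bigl\{v\in\mathbb R_+^S:\ \sum_s v(s)p_b(s)=1\text{ for all }b\in B\Bigr\}
\]
contains the all-ones vector, and each of its vertices has at most $k$ nonzero coordinates. Write the all-ones vector as a convex combination $\sum_j\nu_jv^j$ of vertices. Oracle~1 announces $j$ with probability $\nu_j$ and then mimics the experiment $(v^j(s)p_b(s))$. Whenever $s$ occurs in that experiment, it induces the same posteriors as under $p$, and its probability averaged over $j$ is its probability under $p$. So $p$ is mimicked, and Proposition~\ref{prop:LLW} applies.
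\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Statements (b) and (c) are equivalent by Farkas' lemma. Given (b), put $x(t,C)=c_tr_t(C,p)$ for balanced $t$ and $x(t,C)=0$ otherwise. Lemmas~\ref{lem:normal} and~\ref{lem:finite} then give (a).

Assume (a), and let $|S|\ge2$. Call a positive $p$ \emph{generic} if no monomial in its entries, with integer exponents not all zero, equals one. Such a monomial is analytic on the set of positive experiments. It is not constant there, since any one entry can tend to zero while the others stay away from zero. Hence almost every $p$ is generic.

Fix a generic $p$, take $x$ from Lemma~\ref{lem:normal}, and consider any $t$ with $x(t,\cdot)\ne0$. Since $\Gamma$ is connected, (ii) makes $x(t,C)$ positive for all $C$. If $\omega,\omega'$ share an atom and a CKC $C$, then (ii) gives $p_{b(\omega)}(t(C))=p_{b(\omega')}(t(C))$, so their labels agree. This proves local refinement. Next, multiply the equalities in (ii) around an irreducible loop, writing $t_i$ for the signal assigned to its $i$th CKC. We obtain
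\[
\prod_i\frac{p_{b_i}(t_i)}{p_{a_i}(t_i)}=1.
\]
By genericity every entry of $p$ has exponent zero, which says that $t$ is balanced. Thus $x(t,C)=c_tr_t(C,p)$ with $c_t=x(t,C_0)\in[0,1]$, and (i) becomes \eqref{eq:system}. Passing to limits gives \eqref{eq:system} for every positive $p$.

Finally, a solvable system \eqref{eq:system} with $k$ signals has a solution with at most $k|\CC|$ nonzero entries. By this fact and the two lemmas, dominance is equivalent to the following sentence. For every positive stochastic $k\times k$ matrix $p$ there are numbers $x(j,C,s)\ge0$, for $j\le k|\CC|$, such that
\[
\sum_jx(j,C,s)=1,\qquad x(j,C,s)\,x(j,C,s')=0\quad(s\ne s'),
\]
and $\sum_sx(j,C(\omega),s)p_{b(\omega)}(s)$ is $F_1$-measurable for every $j$. This sentence has polynomial length and two quantifier blocks. First-order sentences over the reals with a fixed number of blocks are decidable in polynomial space \citep{Renegar}.
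\end{proof}

\subsection{Orders of magnitude and proof of Theorem~\ref{thm:comb}}

\begin{lemma}[Depth]\label{lem:depth}
Assume dominance. Let $|S|\ge2$, and let $d:S\times B\to[0,\infty)$ satisfy $\min_sd(s,b)=0$ for every $b$. Fix $C_0\in\CC$ and $s_0\in S$. Then there are a balanced assignment $t$ with $t(C_0)=s_0$, numbers $\delta(C)\ge0$ with $\delta(C_0)=0$, and a function $D$ on atoms, such that for every $\omega$,
\[
D(F_1(\omega))=\delta(C(\omega))+d\bigl(t(C(\omega)),b(\omega)\bigr).
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, put $p_b^\varepsilon(s)=\varepsilon^{d(s,b)}/\sum_{s'}\varepsilon^{d(s',b)}$. The denominators lie in $[1,|S|]$. Solve \eqref{eq:system} with reference CKC $C_0$. Along a sequence $\varepsilon\to0$, one fixed balanced $t$ with $t(C_0)=s_0$ has $c_t\ge|S|^{-|\CC|}$. As $c_tr_t(C,p^\varepsilon)\le1$, each $r_t(C,p^\varepsilon)$ is bounded along this sequence. Being a monomial, it is within constant factors of $\varepsilon^{\delta(C)}$ for some real $\delta(C)$. Hence $\delta(C)\ge0$, and $\delta(C_0)=0$. Comparing exponents in \eqref{eq:monomial} gives $D$.
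\end{proof}

We call $D$ the \emph{depth}. On a loop, write $D_{i-1}$ and $D_i$ for the depths before and after the arc $e_i$. Then
\begin{equation}\label{eq:depth}
D_{i-1}-d(t_i,a_i)=D_i-d(t_i,b_i)\ge0.
\end{equation}
In particular, $d(t_i,a_i)\le D_{i-1}$ and $D_i\le D_{i-1}+d(t_i,b_i)$. Relation \eqref{eq:depth} keeps its form when the loop is read backwards.

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
(a) Theorem~\ref{thm:char} gives local refinement and at least one balanced assignment. Thus every word is a union of disjoint balanced sets, and is covered.

Rotate a loop so that the given arc is $e_1$; this does not affect which sets of arcs form ordered closed walks. We may assume $a_1\ne b_1$. Let $\theta(b)$ be the least $i\ge1$ such that an ordered walk within $e_2\cdots e_i$ leads from $b_1$ to $b$, with $\theta(b)=m+1$ if there is none. In particular, $\theta(b_1)=1$. Apply Lemma~\ref{lem:depth} with two signals $s,s'$, with $d(s,b)=2^{\theta(b)}$ and $d(s',b)=0$, and with $s$ prescribed on the first arc. Then $D_1=2$.

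Suppose that $i\ge2$ and $D_{i-1}<2^i$. If $t_i=s'$, the depth does not change. If $t_i=s$, then $2^{\theta(a_i)}\le D_{i-1}$, so $\theta(a_i)\le i-1$ and $\theta(b_i)\le i$. In both cases $D_i<2^{i+1}$. By induction, $\theta(b_i)\le i$ whenever $t_i=s$. Since $t$ is balanced, some arc assigned $s$ enters $a_1$. Hence $\theta(a_1)\le m$, which gives the required walk.

(b) At the atom $A$, announce independent signals with laws $p_{g_j(A)}$. On each CKC, one coordinate is the experiment $p$ and the others have laws that do not depend on the state. So $p$ is mimicked.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}(a)}

Any word $e_1\cdots e_m$ with $m\ge2$ defines a structure whose incidence graph is a single cycle: the CKCs are $\{\omega_i,\bar\omega_i\}$, the atoms are $\{\bar\omega_i,\omega_{i+1}\}$, and the word gives the labels. For a word $R$, let $R^{-1}$ be the word obtained by reversing both the order and the direction of its arcs.

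Consider a formula $\forall z\in\{0,1\}^n\,\exists u\ \varphi(z,u)$, where $n\ge1$, $u$ is a Boolean vector, and $\varphi$ is in conjunctive normal form. Deciding its truth is $\Pi_2^p$-complete \citep{Stockmeyer}. We construct, in polynomial time, a word $W$ that has no order-preserving cover (Step~2), and for which dominance holds if the formula is true (Step~3) and fails otherwise (Step~4). This proves the hardness claim, and any true formula gives the required example.

\heading{Step 1: the construction.}
A \emph{ring} $Y$ is a set of one hundred labels, identified with $\mathbb Z_{100}$. Let $L\subset Y$ consist of the labels with an even tens digit. Enumerate $Y$ as $y_0=0,y_1,\dots,y_{99}$, with the elements of $L$ first. Define
\[
X_Y=(99,0)(98,99)\cdots(1,2)(0,1),\qquad
P_Y=(y_0,y_1)(y_1,y_2)\cdots(y_{98},y_{99}).
\]
An ordered walk in $X_Y$ has at most two arcs, because the only possible succession is the first arc followed by the last. The same holds for $X_Y^{-1}$. We call the arcs of $X_Y^{\pm1}$ \emph{short} and the arcs of $P_Y^{\pm1}$ \emph{long}.

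Each universal variable $z_i$ receives two rings $Y_i^0,Y_i^1$, called partners. All rings are disjoint. For a ring $Y$ with partner $Y'$, put
\[
R_Y=P_{Y'}P_{Y'}X_Y,\qquad K_Y=R_YR_Y^{-1},\qquad U_Y=K_YK_Y.
\]
Note that $U_Y^{-1}=U_Y$. The word is
\[
W=Z\,V_1\cdots V_n,\qquad\text{where }V_i=U_{Y_i^0}U_{Y_i^1},
\]
and where $Z$ encodes $\varphi$ as follows.

The \emph{terminals} of $Z$ are the ring labels and some new labels, called \emph{private}: one for each variable, one for each clause, and one more, $o$. All other labels of $Z$ are new and are called \emph{internal}.

\begin{itemize}
\item Each terminal $a\ne o$ has two internal labels $a^+,a^-$, and arcs $(a,a^+)$ and $(a^-,a)$. Each of these arcs occurs three times if $a$ is a universal variable, and once otherwise.
\item Each variable $v$ has \emph{tracks}, which are paths from $v^+$ to $v^-$ through new labels. An existential variable has one track for each truth value. A universal variable has four, one for each truth value and each sign $\epsilon=\pm1$. Every second arc of a track is called a \emph{gate}, and the first and last arcs are not gates.
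\item A track has one gate $(\xi,\xi')$ for each clause $c$ that its truth value satisfies. We add the arcs $(c^+,\xi)$ and $(\xi',c^-)$.
\item On the track of $z_i$ with value $j$ and sign $\epsilon$, the clause gates are followed by one gate $(\xi,\xi')$ for each $y\in Y_i^0\cup Y_i^1$. We add the arc $(y^+,\xi)$. We also add $(\xi',(y+\epsilon)^-)$ if $y\in Y_i^j$, and $(\xi',y^-)$ otherwise.
\item Finally, we balance each internal label by adding arcs from $o$ or to $o$. Then $o$ is balanced too, because all other labels are.
\end{itemize}

The arcs between internal labels form an acyclic graph. The word $Z$ lists the arcs leaving terminals, then the arcs between internal labels in a topological order of their tails, and then the arcs entering terminals.

A \emph{routing} is a partition of the arcs of $Z$ into paths that begin and end at terminals and otherwise visit only internal labels, such that any path with a private endpoint begins and ends at that terminal. All these paths are ordered. A routing induces a permutation $\pi$ of the ring labels, sending the start of a path to its end.

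\begin{lemma}[Routings]\label{lem:routing}
A permutation is induced by a routing if and only if, for some $z$ with $\varphi(z,\cdot)$ satisfiable and some signs $\epsilon_i$, it adds $\epsilon_i$ on $Y_i^{z_i}$ and is the identity on $Y_i^{1-z_i}$, for every $i$.
\end{lemma}

\begin{proof}
Take a routing. A path from a variable must follow one whole track, since after leaving the track it can end only at another terminal. So exactly one track of each variable is left free, and the free tracks specify $z$, $u$ and the signs. The path from a clause avoids $o$, so it passes through one of that clause's gates, necessarily on a free track. Hence $\varphi(z,u)$ holds. Likewise, the path from each ring label passes through its own gate on the free track. It cannot then continue along the track: the next gate is used by another ring label, and the end of the track leads only to private terminals. So it takes the exit attached to its gate, which gives the stated permutation.

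Conversely, given a satisfying $(z,u)$ and signs, leave the corresponding tracks free and route the variables along the other tracks. Route each clause and each ring label through one of its own gates on a free track. The unused arcs are balanced and meet no terminal except $o$. By acyclicity they split into paths from $o$ to $o$.
\end{proof}

\heading{Step 2: there is no order-preserving cover.}
For a ring $Y$ and a sign $\epsilon$, let $H(Y,\epsilon)$ consist of the arcs of $V_1\cdots V_n$ with labels in $Y$, together with one extra short arc $(y,y+\epsilon)$ for each $y\in Y$.

\begin{lemma}[Parity]\label{lem:parity}
The arcs of $H(Y,\epsilon)$ cannot be partitioned into balanced sets so that the short arcs of each set lie within eleven consecutive labels.
\end{lemma}

\begin{proof}
Suppose they can. Short arcs cross between $L$ and $Y\setminus L$ exactly at the ten borders $\{10j-1,10j\}$. Each border carries five short arcs, so some set contains an odd number of them. Eleven consecutive labels contain only one border. We thus obtain ten different sets, each with an odd number of short crossing arcs. A balanced set has an even number of crossing arcs, so each of the ten contains a long crossing arc. But there are only eight of those, one in each copy of $P_Y^{\pm1}$.
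\end{proof}

Suppose $W$ has an order-preserving cover. The arcs that one of its walks takes from $Z$ form an initial segment of that walk. This segment can neither pass through a terminal nor revisit an internal label. If the walk continues beyond $Z$, both ends of the segment are ring labels. Otherwise both ends are the same terminal. The segments therefore form a routing.

By Lemma~\ref{lem:routing}, this routing adds $\epsilon=\pm1$ on some ring $Y$. Replace the path from each $y\in Y$ by the arc $(y,y+\epsilon)$. The closed walks that visit $Y$ then partition $H(Y,\epsilon)$. All long arcs of $Y$ lie in $U_{Y'}$, an interval of $W$ with no short arcs of $Y$. So the short arcs of each closed walk are cyclically consecutive in it. They include at most $2+2+1$ steps in either direction, and hence stay within distance five of their starting label. This contradicts Lemma~\ref{lem:parity}.

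\heading{Step 3: a true formula gives dominance.}
Fix a positive experiment $p$ on $S$. By Lemma~\ref{lem:finite}, it suffices to mimic $p$.

A \emph{weighting} of a word $e_1\cdots e_m$ is a function $q:S^m\to[0,\infty)$. Put
\[
q_i(t)=q(t)\prod_{j\le i}\frac{p_{b_j}(t_j)}{p_{a_j}(t_j)},\qquad
M_i=\sum_tq_i(t),\qquad
h_i(s)=\sum_{t:\,t_i=s}\frac{q_{i-1}(t)}{p_{a_i}(s)}.
\]
We call $M_i$ the \emph{masses} and $h_i$ the \emph{loads}. Both are linear in $q$, and
\begin{equation}\label{eq:mass}
M_{i-1}=h_i\cdot p_{a_i},\qquad M_i=h_i\cdot p_{b_i}.
\end{equation}
The weighting is \emph{closed} if $q_m=q_0$. We seek a closed weighting of $W$ with all loads identically one. The numbers $q_{i-1}(t)/p_{a_i}(t_i)$ then satisfy Lemma~\ref{lem:normal}. We use four constructions.

\begin{enumerate}[(W1)]
\item \emph{Prescribed loads.} Positive functions $h_i$ with $h_i\cdot p_{b_i}=h_{i+1}\cdot p_{a_{i+1}}$ for $i<m$ are the loads of the weighting
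\[
q(t)=\prod_{i\le m}h_i(t_i)p_{a_i}(t_i)\Big/\prod_{i<m}(h_i\cdot p_{b_i}).
\]
In particular, every word has a weighting, not necessarily closed, whose loads and masses are all one.
\item \emph{Mirroring.} A weighting of $R$ gives a closed weighting of $RR^{-1}$, by moving the weight of $(t_1,\dots,t_m)$ to $(t_1,\dots,t_m,t_m,\dots,t_1)$. An arc and its mirror image both have the original load.
\item \emph{Closed walks.} If a word is a closed walk from $a$, the weights $q(s,\dots,s)=p_a(s)$ on the constant strings give a closed weighting whose loads and masses are all one.
\item \emph{Products.} If a word is partitioned into subsequences, the product of weightings of these subsequences is a weighting of the word. It is closed if all factors are. The load of an arc is its load in its own factor, multiplied by the masses that the other factors have at that position.
\end{enumerate}

For a ring $Y$, with $0$ denoting its own zero label, define
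\[
\rho(s)=\min_{y\in Y}\frac{p_y(s)}{p_0(s)},\qquad
\lambda_Y=\sum_s\rho(s)^2p_0(s).
\]
Both quantities lie in $(0,1]$.

\begin{lemma}[Ring weightings]\label{lem:ring}
\leavevmode
\begin{enumerate}[(i)]
\item The word $X_Y$ has a closed weighting $\beta_Y$ with initial mass one and loads at most $1/\lambda_Y$. So does $X_Y^{-1}$, with the same loads on corresponding arcs.
\item The word $P_YP_Y$ has a weighting $\alpha_Y$ with initial mass one, final mass $\lambda_Y$, and loads less than two.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give the constant string $(s,\dots,s)$ the weight $\rho(s)^2p_0(s)/\lambda_Y$. Just before the arc $(y,y+1)$ this weight has been multiplied by $p_0(s)/p_{y+1}(s)$, and just after it by $p_0(s)/p_y(s)$. So the weighting is closed, and the load of this arc is
\[
\frac{\rho(s)^2p_0(s)^2}{\lambda_Y\,p_y(s)\,p_{y+1}(s)}\le\frac1{\lambda_Y}.
\]
On $X_Y^{-1}$, the same initial weights run through the same values backwards.

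(ii) Choose an index $j(s)$ that minimizes $p_{y_j}(s)$. Number the two copies of $P_Y$ by $\ell=0,1$. On the arc $(y_{j-1},y_j)$ of copy $\ell$, prescribe the load
\[
h(s)=\rho(s)^\ell\,\mathbf 1_{\{j(s)\ge j\}}+\sum_{s':\,j(s')<j}\rho(s')^{\ell+1}p_0(s').
\]
Each term is at most one, and $s$ contributes to exactly one of the two. Hence $0<h(s)<2$. For $i\in\{j-1,j\}$ we have
\[
h\cdot p_{y_i}=\sum_s\rho(s)^\ell\,p_{y_{\min(i,j(s))}}(s).
\]
The right side depends only on $i$ and $\ell$. It equals $\sum_s\rho(s)^\ell p_0(s)$ at $i=0$ and $\sum_s\rho(s)^{\ell+1}p_0(s)$ at $i=99$. So (W1) applies across both copies, and the initial and final masses are as stated.
\end{proof}

For each $i$, choose $z_i$ so that $Y=Y_i^{z_i}$ and its partner $Y'$ satisfy $\lambda_{Y'}\le\lambda_Y$. Call these rings $Y$ \emph{active}. Since the formula is true, Lemma~\ref{lem:routing} gives, for each $\epsilon=\pm1$, a routing that adds $\epsilon$ on all active rings and fixes the other ring labels.

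Let $Y$ be active, and let $\eta$ be a weighting of $X_Y$ with all loads one. Denote by $h^Y$ the family of loads of the product
\[
\alpha_{Y'}\otimes\tfrac12(\beta_Y+\eta)\qquad\text{on }R_Y=P_{Y'}P_{Y'}X_Y.
\]
On the long arcs these are the loads of $\alpha_{Y'}$. On the short arcs they are at most $\lambda_{Y'}(1/\lambda_Y+1)/2\le1$. Thus the functions $2-h^Y$ are positive, and by \eqref{eq:mass} they satisfy the condition in (W1). They are therefore the loads of a weighting $\gamma_Y$ of $R_Y$, whose initial mass is $2-1=1$.

For $\epsilon=\pm1$ and $\ell\in\{1,2\}$, let $q^{\epsilon,\ell}$ be the product of the following closed weightings, whose arcs partition $W$.
\begin{itemize}
\item Each closed path in the routing with sign $\epsilon$ is weighted by (W3).
\item For each active $Y$ and each $y\in Y$, take the path from $y$ to $y+\epsilon$, followed by the arc $(y+\epsilon,y)$ of $X_Y^{-\epsilon}$ in copy $\ell$ of $K_Y$. This closed walk is weighted by (W3).
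\item In that same copy, $X_Y^{\epsilon}$ is weighted by $\beta_Y$, and the long arcs by the mirror of $\alpha_{Y'}$.
\item The other copy of $K_Y$ is weighted by the mirror of $\gamma_Y$.
\item For each inactive $Y$, each copy of $K_Y$ is weighted by the mirror of a weighting of $R_Y$ with all loads one.
\end{itemize}

Every factor has mass one before its first arc and after its last. The factors from (W3) have mass one throughout. Each remaining factor occupies an interval of $W$, except the mirror of $\alpha_{Y'}$, which has mass $\lambda_{Y'}$ during the short arcs of its copy of $K_Y$. So the only effect of (W4) on the loads is to multiply those of these short arcs by $\lambda_{Y'}$.

Consequently, all arcs of $Z$, and of $U_Y$ for inactive $Y$, have load one. Now let $Y$ be active. A short arc in copy $\ell$ of $K_Y$ belongs to the factor $\beta_Y$ for one sign, and to a factor with load one for the other sign. Averaged over $\epsilon$, the loads in copy $\ell$ are therefore $h^Y$, mirrored. In the other copy they are $2-h^Y$, mirrored. Averaging over $\ell$ as well, we see that
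\[
q=\tfrac14\sum_{\epsilon,\ell}q^{\epsilon,\ell}
\]
is closed and has all loads one. Hence $p$ is mimicked.

\heading{Step 4: a false formula rules out dominance.}
Choose $z^*$ with $\varphi(z^*,\cdot)$ unsatisfiable, and call the rings $Y_i^{1-z_i^*}$ \emph{blocked}. By Lemma~\ref{lem:routing}, every routing adds $\pm1$ on some blocked ring.

Let the signal set $S$ be the set of terminals, and put $N=|S|$. For $s,b$ in a blocked ring $Y$, let $\theta(s,b)$ be the least $j\ge0$ such that an ordered walk within the first $j$ arcs of $U_Y$ leads from $\{s-1,s,s+1\}$ to $b$. If there is no such walk, or if $b\in Y$ and $s\notin Y$, put $\theta(s,b)=|U_Y|+1$, where $|U_Y|$ is the length of $U_Y$. Define
\[
d(s,b)=
\begin{cases}
0&\text{if $b$ is internal or $b=s$,}\\
N2^{\theta(s,b)}&\text{if $b$ lies in a blocked ring and $\theta(s,b)\ge1$,}\\
1&\text{otherwise.}
\end{cases}
\]
Suppose dominance holds. Apply Lemma~\ref{lem:depth}, prescribing the signal $a_1$ on the first arc of $W$. Then $D_0=0$.

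\emph{The assignment defines a routing.} The word begins with the arcs from terminals to internal labels. By induction and \eqref{eq:depth}, each of them is assigned its own tail as its signal, and the depth stays zero along them. Internal labels occur only in $Z$, and $t$ is balanced. Hence $Z$ splits into paths between terminals, each assigned its starting terminal throughout. Balance at a private terminal forces all arcs entering it to carry its own signal, and there are as many of them as there are paths starting there. So these paths form a routing. Let $\pi$ be its permutation.

\emph{The depth is at most $N$ at both ends of every $V_i$.} The increments $d(t_j,b_j)-d(t_j,a_j)$ telescope along each path of the routing. So the depth after $Z$ is $\sum_yd(y,\pi(y))$, summed over the ring labels. This is at most $N$, because $\pi(y)\in\{y-1,y,y+1\}$. Next, add to $V_i$ an arc $(y,\pi(y))$ with signal $y$ for each $y\in Y_i^0\cup Y_i^1$. In the resulting set, the arcs of each signal are balanced, so all the increments sum to zero. The added arcs have nonnegative increments. Hence the depth at the end of $V_i$ is at most the depth at its beginning.

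\emph{On a blocked ring each signal stays close to its own label.} Take a blocked ring $Y$ on which $\pi$ adds $\epsilon=\pm1$. Read $U_Y$ forwards from the beginning of $V_i$ if $Y=Y_i^0$, and backwards from the end of $V_i$ if $Y=Y_i^1$. In both cases we read the word $U_Y$, starting at depth at most $N$, and \eqref{eq:depth} applies.

We claim that the depth after $j$ arcs is less than $N2^{j+1}$. Suppose it is less than $N2^j$ before the $j$th arc $(a,b)$, and let $s$ be the signal of that arc. If the arc is long, its labels lie in the partner ring, which is not blocked, so the depth rises by at most one. If the arc is short, then $d(s,a)<N2^j$. This gives $\theta(s,a)\le j-1$ and hence $\theta(s,b)\le j$, so the depth rises by at most $N2^j$. The claim follows.

The same argument shows that a short arc of $U_Y$ with signal $s$ has $s\in Y$, and that both its ends are reached from $\{s-1,s,s+1\}$ by ordered walks in $U_Y$. Such a walk takes at most four steps in either direction. So both ends lie within distance five of $s$.

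Finally, give each extra arc $(y,y+\epsilon)$ the signal $y$, and partition $H(Y,\epsilon)$ by signal. The parts are balanced, and the short arcs of each part lie within eleven consecutive labels. This contradicts Lemma~\ref{lem:parity}. \qed

\subsection{Proof of Theorem~\ref{thm:hard}(b)}

Here $B=\{0,1,2\}$, and diamonds are as in Section~\ref{sec:example}.

\begin{lemma}[Diamonds]\label{lem:diamond}
Suppose a structure is obtained from another by splitting atoms and rejoining their parts through chains of diamonds. If dominance holds in the new structure, then it holds in the old one.
\end{lemma}

\begin{proof}
The loop around a diamond reads $(a,b)(b,a)(a,c)(c,a)$. Balance at $b$ forces a balanced assignment to give the first two arcs the same signal. So the function \eqref{eq:monomial} has equal values at the two ends of each diamond. For any positive $p$ with three signals, the experiment given by \eqref{eq:system}, restricted to the old states, is therefore measurable with respect to the old atoms. It mimics $p$, and Lemma~\ref{lem:finite} applies.
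\end{proof}

The lemma completes the example of Section~\ref{sec:example}. For hardness we use the following NP-complete problem \citep{Schaefer}: given triples of distinct Boolean variables, decide whether some truth assignment makes exactly one variable in each triple true.

\heading{Step 1: the reduction.}
Start with an atom $O$. For each variable $v$, and also for an additional symbol $v=*$, create atoms $v_1,v_2$ and a three-state CKC $C_v$. Its states lie in $O,v_1,v_2$ and have labels $0,1,2$, respectively.

For each triple $(u,v,w)$, create a grid of atoms $\{0,1,2\}^3$. Each line of the grid parallel to an axis is a three-state CKC, labeled by the coordinate that varies along it. Identify the origin with $O$ and the three axes with $C_u,C_v,C_w$. Finally, join $*_1$ to the grid point $(1,1,1)$ by two two-state CKCs through a new atom, so that this connecting path reads $(0,1)(0,1)$.

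No CKC has two states in one atom, so local refinement holds. Every word is balanced. To see this, let $\mathbf e_a$ be the unit vectors of $\mathbb Z^B$. Give $O$ the vector $0$, the atom $v_a$ the vector $\mathbf e_a-\mathbf e_0$, the grid point $(a,b,c)$ the vector $\mathbf e_a+\mathbf e_b+\mathbf e_c-3\mathbf e_0$, and the middle atom of each connecting path the vector $2(\mathbf e_1-\mathbf e_0)$. Crossing a CKC along an arc $(a,b)$ always adds $\mathbf e_b-\mathbf e_a$.

Suppose there is a solution. Let $g_v$ give the $v$-coordinate of an atom in a grid or on an axis, with value zero if the atom has no such coordinate. Take the maps $g_v$ for the false variables, and the single map $g_*+\sum_{v\text{ true}}g_v$. On each grid, the last map is the coordinate of the true variable of the triple. At the middle atom of a connecting path, let the last map and the map of one false variable of the triple equal $1$, and let all other maps equal $0$. These maps form a global cover, so dominance holds.

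Conversely, assume dominance. Apply Lemma~\ref{lem:depth} with two signals $s,s'$, with $d(s,0)=1$ and all other values of $d$ zero, and with $s$ prescribed on $C_*$. Then $D(O)=1$.

Parallel lines of a grid receive the same signal. It suffices to check this for two lines that differ in one coordinate, with values $c\ne c'$. Choose distinct $a,a'$ with $\{a,a'\}\ne\{c,c'\}$. The two lines are opposite sides of a rectangular loop $(a,a')(c,c')(a',a)(c',c)$, and balance at a label in $\{a,a'\}\setminus\{c,c'\}$ proves the assertion.

Call $v$ true if $t(C_v)=s$, and let $j$ be the number of true variables in a given triple. Consider the loop that goes from $O$ to $(1,1,1)$ in three grid steps and returns through the connecting path and $C_*$. It has $j$ arcs $(0,1)$ with signal $s$, and at least one arc $(1,0)$ with signal $s$. Balance gives $j\ge1$. By \eqref{eq:depth}, the depth at $(1,1,1)$ is $1-j$, so $j\le1$. We have found a solution.

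\heading{Step 2: making all covers order-preserving.}
Let $n$ be three more than the number of CKCs constructed so far. Move each state to a new atom, and join this atom to its old atom by a chain of $3n^2$ \emph{rounds}. A round consists of three diamonds in series, with centers $0,1,2$. Local refinement is preserved.

A global cover extends to the new structure. Keep the old maps constant along each chain, and for each diamond path $(a,b)(b,a)$ add a map equal to $b$ at its middle atom and to $a$ elsewhere. Together with Lemma~\ref{lem:diamond}, this shows that dominance still holds exactly when there is a solution.

It remains to cover every irreducible loop in order. This is immediate for a loop around one diamond. Any other loop consists of the arcs of an old loop, with blocks $(a,b)(b,a)$ inserted. Rotate it so that a whole chain follows its last old arc. We work with that chain and let all other blocks cover themselves.

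Start one walk with each old arc, and start an empty walk at each of the three labels. Regard the current ends of these walks as at most $n$ \emph{seats}, each with a fixed label. The old word is balanced, so some permutation of the walks among the seats returns every walk to its starting label. A block $(a,b)(b,a)$ can exchange the occupants of a seat labeled $a$ and a seat labeled $b$, by extending each walk by one arc. A block that is not used in this way covers itself.

A diamond with center $a$ offers an exchange between $a$ and another label. So every round offers at least two different pairs of labels, and some two fixed pairs are both offered in at least $n^2$ rounds. The exchanges of these two types form a connected graph on the seats, since every label has a seat. Any permutation is a product of at most $n^2$ such exchanges: move the correct occupant to a leaf of a spanning tree, remove that leaf, and repeat. Performing at most one exchange in each of these rounds closes all the walks. The nonempty walks and the unused blocks form an order-preserving cover. \qed

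\subsection{Proof of Corollary~\ref{cor:two}}

Necessity follows from Theorem~\ref{thm:comb}(a). For sufficiency, let $B=\{0,1\}$. The stated conditions say that the alternating sum of the labels around each cycle of $\Gamma$ is zero. Equivalently, there are integers $\phi(A)$ and $\psi(C)$ such that
\[
\phi(F_1(\omega))=\psi(C(\omega))+b(\omega)\qquad\text{for all }\omega.
\]
This can be tested along a spanning tree. For each value $j$ of $\psi$, put $g_j(A)=\mathbf 1_{\{\phi(A)>j\}}$. On a CKC $C$, the map $g_{\psi(C)}$ gives the label and the other maps are constant. So Theorem~\ref{thm:comb}(b) applies. \qed

\subsection{Proof of Proposition~\ref{prop:poly}}

The converse follows from the proof of LLW's Theorem~2(b). Under local refinement, separation and order-preserving covers, it mimics $p$ by a product of rows of $p$ whose labels do not depend on $p$.

Now assume polynomial dominance. Local refinement follows from Theorem~\ref{thm:char}. Take $S=B$, and use the off-diagonal entries $p_b(s)$, $s\ne b$, as independent variables. Fix an irreducible loop. Choose a message that has positive probability at the atom preceding $e_1$ when $p$ is the identity matrix. Let the polynomials $q_0,q_1,\dots,q_m=q_0$ be its probabilities at the successive atoms. For every positive $p$, mimicry gives
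\[
\prod_{s\in S}\bigl(q_{i-1}\,p_{b_i}(s)-q_i\,p_{a_i}(s)\bigr)=0.
\]
So for each $i$ some factor, say the one with $s=t_i$, is the zero polynomial. Since $q_0$ has a nonzero constant term, none of the $q_i$ is zero.

For $b\ne s$, let $n_i(b,s)\ge0$ be the largest power of the variable $p_b(s)$ that divides $q_i$. Then $n_0=n_m=0$. An arc with $a_i=b_i$ changes nothing and is a closed walk by itself. Any other arc lowers $n(a_i,t_i)$ by one unless $a_i=t_i$, raises $n(b_i,t_i)$ by one unless $b_i=t_i$, and leaves the other counts unchanged.

Scan the word, maintaining $n_i(b,s)$ unfinished walks that began at $s$ and now stand at $b$. If $a_i=t_i$, the arc begins a new walk. Otherwise it extends a walk that began at $t_i$ and stands at $a_i$; one is available because $n_i\ge0$. If $b_i=t_i$, that walk is finished. Since $n_m=0$, all walks are finished at the end, and they form an order-preserving cover. \qed

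\end{document}
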